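\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\wass}{\mathsf W_1}
\newcommand{\gwass}{\mathsf W_1^{(\sigma)}}
\newcommand{\Lip}{\mathsf{Lip}_{1,0}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{Necessary and Sufficient Conditions for the Limit Distribution\\ of the Smooth Wasserstein Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian-smoothed 1-Wasserstein distance between a law $P$ on $\R^d$ and its empirical measure has a limit distribution at scale $n^{-1/2}$ when the tails of $P$ are light enough. Existing moment conditions, even for the rate alone, ask for more than $d+2$ moments when $d\ge2$. We determine exactly when the limit exists. If the candidate Gaussian limit process is bounded, the scaled distance converges in distribution to its supremum. Otherwise it tends to infinity in probability. This dichotomy holds in every dimension, and also for the unsmoothed distance. Under smoothing, it yields the optimal tail condition, whose critical number of moments is $\max(d,2)$. We also give a criterion in terms of lattice flows that is sufficient for every $P$, and necessary up to an iterated logarithm. The main tool is valid on any Polish metric space: at every sample size, the scaled expected empirical 1-Wasserstein distance is at most a universal constant times its Gaussian counterpart.
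\end{abstract}

\section{Introduction}

Inference with a statistical distance requires knowing how the distance between a law $P$ and its empirical measure $P_n=n^{-1}\sum_{i\le n}\delta_{X_i}$ fluctuates. For the 1-Wasserstein distance $\wass$ on the line, there is a complete answer: $\sqrt n\,\wass(P_n,P)$ has a limit distribution if and only if $\int_0^\infty P(|x|>t)^{1/2}dt<\infty$ \cite{GZ,BGM}. In dimension $d\ge3$, the typical size of $\wass(P_n,P)$ is instead $n^{-1/d}$ \cite{FG}.

The smooth Wasserstein distance (SWD) $\gwass(P,Q):=\wass(P*\mathcal N_\sigma,Q*\mathcal N_\sigma)$, with $\mathcal N_\sigma=\mathcal N(0,\sigma^2\mathrm I_d)$, restores the rate $n^{-1/2}$ for light-tailed laws \cite{GGNP}. Goldfeld, Greenewald and Kato \cite[Theorem 1]{GGK} proved that $\sqrt n\,\gwass(P_n,P)$ converges to the supremum of a Gaussian process whenever
\begin{equation}\label{eq:old}
\sum\nolimits_j M_jP(I_j)^{1/2}<\infty,\qquad M_j:=\sup\nolimits_{I_j}\|x\|,
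\end{equation}
where $\{I_j\}$ partitions $\R^d$ into convex sets of uniformly bounded diameter with nonempty interior. Their results on the bootstrap and on minimum distance estimation rest on this theorem. We ask for which $P$ its conclusion is true.

\subsection{Exact Conditions and Contributions}

Theorem \ref{thm:main} answers the question for all $d\ge1$ and $\sigma\ge0$. The limit theorem holds if and only if the Gaussian process has a finite expected supremum, and no separate moment or entropy hypothesis is needed. In particular, the rate $O_\PP(n^{-1/2})$ by itself implies the existence of the limit distribution. For $\sigma>0$, the criterion does not depend on $\sigma$ and involves only the masses of the unit cubes.

Theorem \ref{thm:tail} turns the criterion into an integral test on the tail of $\|x\|$. The test cannot be weakened, and it is necessary for radially decreasing densities. For example, the $d$-variate Student law with $\nu>1$ degrees of freedom satisfies the limit theorem exactly when $\nu>\max(d,2)$, whereas \eqref{eq:old} requires $\nu>d+2$. Theorem \ref{thm:flow} treats arbitrary laws through a variational analogue of the one-dimensional integral.

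These results depend on Theorem \ref{thm:metric}, which compares the empirical and Gaussian processes indexed by Lipschitz functions on a general metric space.

\subsection{Comparisons and Related Works}

The closest results are those of \cite{GGK} and its sequel \cite{SGK}. The sequel retains \eqref{eq:old}, apart from noting that the one-dimensional integral condition suffices when $d=1$. Both papers verify \eqref{eq:old} under more than $2d+2$ moments, although the Cauchy--Schwarz inequality shows that more than $d+2$ are enough. The threshold $d+2$ is also the one obtained for the rate $n^{-1/2}$ in \cite{ZCR,CMP,YZ}. On countable spaces, \cite{TSM} derives limit laws under the analogue of \eqref{eq:old}. That condition characterizes the central limit theorem (CLT) in a weighted $\ell^1$ norm, which is stronger than the transport norm.

Existence of a Gaussian limit process does not imply the uniform CLT for general function classes, or even for Besov balls \cite{Nickl}. The implication holds in Banach spaces of cotype 2 \cite[Chapter 10]{LT}, but transport norms over general metric spaces have no finite cotype \cite{Bourgain}. Our proof uses the geometry of Lipschitz functions instead.

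Several devices are borrowed. The deletion procedure in Lemma \ref{lem:radius} and the selection of centers in Lemma \ref{lem:strata} adapt greedy algorithms for facility location \cite{CKY,MP}. Splitting into unit cubes follows \cite{vdV,GGK}, and splitting into dyadic shells follows \cite{Kalton,FG}. The Fourier bound in Lemma \ref{lem:size} is a discrete form of the argument in \cite{BL}, and the matching planar lower bound comes from \cite{AKT}.

\paragraph{Notation.} The Euclidean norm is $\|\cdot\|$, and $\mathcal P_1(\R^d)$ is the set of laws with finite first moment. We write $Pf=\int f\,dP$, $\GG_n=\sqrt n(P_n-P)$ and $\|Y\|_\cF=\sup_{f\in\cF}|Y(f)|$. Subscripts on $\lesssim$ and $\asymp$ list the parameters on which the implied constants depend. The cubes $Q_z=z+[-\frac12,\frac12)^d$, $z\in\Z^d$, tile $\R^d$, and $[x]=z$ for $x\in Q_z$. The \emph{rounded law} $p$ of $P$ is given by $p_z=P(Q_z)$.

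\section{Background and preliminaries}

\textbf{Duality.} Let $\Lip$ be the class of 1-Lipschitz functions on $\R^d$ that vanish at $0$. Put $f_\sigma(x)=\int f(x+y)\,d\mathcal N_\sigma(y)$, with $f_0=f$, and $\cF_\sigma=\{f_\sigma:f\in\Lip\}$. Kantorovich--Rubinstein duality gives $\sqrt n\,\gwass(P_n,P)=\|\GG_n\|_{\cF_\sigma}$, where $\wass^{(0)}=\wass$.

\textbf{Gaussian processes.} For a finite measure $\mu$, let $Z_\mu$ be the centered Gaussian process on $L^2(\mu)$ with covariance $\mu(fh)$. The $P$-Brownian bridge is $G_P(f)=Z_P(f)-Z_P(1)Pf$. Expected suprema of these processes are defined as suprema over finite subclasses. When $\mu(A)>0$, Gaussian regression gives
\begin{equation}\label{eq:sign}
\E\big[\sgn(Z_\mu(\one_A))\,Z_\mu(h)\big]=\sqrt{2/\pi}\;\mu(h\one_A)/\sqrt{\mu(A)}.
\end{equation}
We use symmetrization, the contraction principle, Gaussian concentration, and the inequalities of L\'evy, Dudley, Sudakov and Sudakov--Fernique in their standard forms \cite{LT}.

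\textbf{Donsker classes.} A class $\cF$ is \emph{pregaussian} if $G_P$ has a tight version in $\ell^\infty(\cF)$, and \emph{Donsker} if $\GG_n$ converges weakly to that version. The latter is equivalent to total boundedness together with asymptotic equicontinuity of $\GG_n$, both for the pseudometric $\Var_P(f-h)^{1/2}$. Subclasses and pairwise sums of Donsker classes with integrable envelopes are Donsker \cite{VW}. All empirical suprema below reduce to countable ones.

\textbf{External results.} We also rely on the following facts.
\begin{enumerate}
\item[(F1)] The closed linear span of $\{\delta_x:x\in\R^d\}$ in $\ell^\infty(\Lip)$, called the Lipschitz-free space, contains no isomorphic copy of $c_0$ \cite{CDW}.
\item[(F2)] In a Banach space with no copy of $c_0$, a series of independent symmetric Radon random vectors with a.s.\ bounded partial sums converges a.s.\ (Hoffmann-J{\o}rgensen and Kwapie\'n; see \cite[Section 9.3]{LT}).
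\item[(F3)] If $U$ is uniform on $[0,1]^2$, then $\E\wass(U_n,U)\gtrsim\sqrt{(\log n)/n}$ \cite{AKT}.
\item[(F4)] For i.i.d.\ real $\xi_i$, $a\in\R$ and $\lambda>0$, we have $\PP(|\sum_{i\le n}\xi_i-a|\le\lambda)\lesssim\lambda\,\big(n\E[(\xi_1-\xi_2)^2\wedge\lambda^2]\big)^{-1/2}$ \cite{Esseen}.
\end{enumerate}

\section{Limit distribution theory under minimal assumptions}\label{sec:limit}

Define
\[
S_\sigma(P):=\E\|G_P\|_{\cF_\sigma}\quad\text{if }P\|x\|^2<\infty,\qquad S_\sigma(P):=\infty\quad\text{otherwise}.
\]

\begin{theorem}[SWD limit distribution dichotomy]\label{thm:main}
Let $d\ge1$, $\sigma\ge0$ and $P\in\mathcal P_1(\R^d)$.
\begin{enumerate}
\item[(i)] If $S_\sigma(P)<\infty$, then $\cF_\sigma$ is $P$-Donsker and
\[
\sqrt n\,\gwass(P_n,P)\stackrel d\to L_P^{(\sigma)}:=\|G_P\|_{\cF_\sigma}.
\]
The expectations converge to $S_\sigma(P)$, and $\sqrt n\,\E\gwass(P_n,P)\lesssim_d S_\sigma(P)+\sigma$ for all $n$.
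\item[(ii)] If $S_\sigma(P)=\infty$, then $\sqrt n\,\gwass(P_n,P)\to\infty$ in probability.
\item[(iii)] If $\sigma>0$, then $1+S_\sigma(P)\asymp_{d,\sigma}1+S_0(p)$, where $p$ is the rounded law.
\end{enumerate}
\end{theorem}

Appendix \ref{app:main} contains the proof. Smoothing and rounding differ by a class that is easy to control, which reduces the problem to the unsmoothed distance. That case is handled by the next result.

Let $(M,\rho)$ be a Polish metric space, and let $P$ be a law on $M$ with finite second moment. For $0\le\delta\le\infty$, set
\[
\cL_\delta:=\{f:M\to\R \text{ 1-Lipschitz}:\ Pf=0,\ Pf^2\le\delta^2\},\qquad s(\delta):=\E\|G_P\|_{\cL_\delta}.
\]

\begin{theorem}[Gaussian comparison on metric spaces]\label{thm:metric}
There is a universal constant $C$ such that
\[
s(\infty)\le\sup_n\sqrt n\,\E\wass(P_n,P)\le C\,s(\infty).
\]
Moreover, the following are equivalent: $\cL_\infty$ is Donsker; $\cL_\infty$ is pregaussian; $s(\delta)\to0$ as $\delta\to0$.
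\end{theorem}

The proof (Appendix \ref{app:metric}) splits $P$ into strata of mass a small multiple of $1/n$, whose average width is controlled by the Gaussian process. The first sample points of the strata are then comparable with a Gaussian sum. The remaining points are dominated by much smaller samples, which gives a contracting recursion.

Let $P_n^B$ be the empirical measure of $n$ independent draws from $P_n$, and let $\PP^B$ denote probability given the data.

\begin{corollary}[Bootstrap consistency]\label{cor:boot}
If $S_\sigma(P)<\infty$ and $P$ is not a point mass, then almost surely
\[
\sup_{t\ge0}\big|\PP^B\big(\sqrt n\,\gwass(P_n^B,P_n)\le t\big)-\PP\big(L_P^{(\sigma)}\le t\big)\big|\to0.
\]
\end{corollary}

\begin{remark}[Minimum smooth Wasserstein estimation]
Theorems 4 and 5 and Corollary 2 of \cite{GGK} use \eqref{eq:old} only through the weak convergence of $\GG_n$ in $\ell^\infty(\cF_\sigma)$. In those statements, \eqref{eq:old} can therefore be replaced by $S_\sigma(P)<\infty$.
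\end{remark}

\section{Explicit conditions}\label{sec:explicit}

In this section $\sigma>0$ and $P\in\mathcal P_1(\R^d)$.

\subsection{The Optimal Tail Condition}

Let $\omega_1(t)=1$, $\omega_2(t)=\sqrt{\log t}$, and $\omega_d(t)=t^{d/2-1}$ for $d\ge3$. Consider the condition
\begin{equation}\label{eq:tail}
\int_2^\infty\omega_d(t)\,P(\|x\|>t)^{1/2}\,dt<\infty.
\end{equation}

\begin{theorem}[Sharp tail condition]\label{thm:tail}
\leavevmode
\begin{enumerate}
\item[(i)] Condition \eqref{eq:tail} implies $S_\sigma(P)<\infty$. More precisely,
\[
S_\sigma(P)\lesssim_d\sigma+\sigma\int_2^\infty\omega_d(t)\,P(\|x\|>\sigma t)^{1/2}\,dt.
\]
\item[(ii)] Let $H:[2,\infty)\to[0,1]$ be nonincreasing with $\int_2^\infty\omega_d\sqrt H\,dt=\infty$. Then some $P\in\mathcal P_1(\R^d)$ satisfies $P(\|x\|>t)\le H(t)$ for all $t\ge2$, and $S_\sigma(P)=\infty$.
\item[(iii)] Suppose that $d=1$, or that outside some ball $P$ has a density within constant factors of a nonincreasing function of $\|x\|$. Then $S_\sigma(P)<\infty$ if and only if \eqref{eq:tail} holds.
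\end{enumerate}
\end{theorem}

See Appendix \ref{app:tail} for the proof.

\begin{remark}[Moments and dependence on $\sigma$]
A finite moment of order greater than $\kappa=\max(d,2)$ implies \eqref{eq:tail}. Order $\kappa$ is not enough, by part (ii) with $H(t)=t^{-\kappa}(\log t)^{-2}$. For $d\ge3$, Theorems \ref{thm:main} and \ref{thm:tail} give
\[
\sqrt n\,\E\gwass(P_n,P)\lesssim_d\sigma+\sigma^{1-d/2}\int_0^\infty t^{d/2-1}P(\|x\|>t)^{1/2}dt.
\]
The bound with this power of $\sigma$ in \cite[Corollary 1]{SGK} has an additional factor $\log n$.
\end{remark}

\subsection{A Flow Criterion for Arbitrary Laws}

A tail condition cannot detect, for instance, that $P$ is concentrated near a subspace. The following functional can. Orient the nearest-neighbor edges $e$ of $\Z^d$, and let $\nabla_ef$ be the increment of $f$ along $e$. A \emph{unit flow to $z$} is a finitely supported function $v_z$ on the edges such that $\sum_ev_z(e)\nabla_ef=f(z)-f(0)$ for all $f$. For a finite measure $q$ on $\Z^d$, let
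\[
J(q):=\inf_{(v_z)}\ \sum_e\Big(\sum_zq_z\,v_z(e)^2\Big)^{1/2},
\]
where the infimum runs over all families of unit flows.

\begin{theorem}[Flow criterion]\label{thm:flow}
Let $p^\flat_z=p_z/\log\log(16+\|z\|)$. Then
\[
J(p)<\infty\quad\Longrightarrow\quad S_\sigma(P)<\infty\quad\Longrightarrow\quad J(p^\flat)<\infty.
\]
\end{theorem}

The proof is in Appendix \ref{app:flow}. When $d=1$ the flows are unique, and $J(p)=\sum_{j\ge1}\big(p[j,\infty)^{1/2}+p(-\infty,-j]^{1/2}\big)$ recovers the classical condition. In general, Cauchy--Schwarz gives $J(p)^2=\inf_w\sum_zp_zR_w(z)$. Here $w$ ranges over positive edge conductances with sum $1$, and $R_w(z)=\inf_{v_z}\sum_ev_z(e)^2/w_e$ is the effective resistance between $0$ and $z$.

\section{Summary and concluding remarks}

The empirical 1-Wasserstein distance on $\R^d$, smoothed or not, has a limit distribution at scale $n^{-1/2}$ exactly when the associated Gaussian process is bounded. For the SWD, this gives the optimal tail condition and lowers the moment threshold from $d+2$ to $d$ when $d\ge2$.

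One question is left open. The criterion of Theorem \ref{thm:main} is exact, but its explicit form in Theorem \ref{thm:flow} loses an iterated logarithm. We do not know whether $J(p)<\infty$ is necessary when $d\ge2$.

\appendix
\section*{Appendices}

\section{Proofs for Section \ref{sec:limit}}

\subsection{Preliminaries}

We work in the setting of Theorem \ref{thm:metric}. Let $B(x,u)$ denote the open ball, and let $\|\cdot\|_2$ be the norm of $L^2(P)$. For $0<m\le2/3$, define
\[
r_m(x):=\inf\{u>0:P(B(x,u))\ge m\}.
\]
This function is 1-Lipschitz, and hence square integrable.

\begin{lemma}[Radius of balls of given mass]\label{lem:radius}
We have $Pr_m\le216\sqrt m\;s(\|r_m\|_2)$.
\end{lemma}

\begin{proof}
Write $r=r_m$, $I=Pr$ and $s_*=s(\|r\|_2)$. We may assume $I>0$ and $s_*<\infty$. For $c$ with $r(c)>0$, let $t_c(x)=(r(c)/2-\rho(x,c))_+$. The set $\{t_c>0\}$ has mass less than $m$, and on it $r\ge r(c)/2\ge t_c$. For a finite set $T\subset\{r>0\}$, put $F_T=\max_{c\in T}t_c$, with $F_\emptyset=0$, and $R(T)=\sum_{c\in T}r(c)$.

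We claim that every nonempty $T$ contains a point $c$ with
\begin{equation}\label{eq:delete}
PF_T-PF_{T\setminus\{c\}}\le9s_*\sqrt{2I}\;r(c)\,R(T)^{-3/2}.
\end{equation}
The functions $\psi_c=F_T-F_{T\setminus\{c\}}$ are 2-Lipschitz and satisfy $0\le\psi_c\le t_c$. The sets $\{\psi_c>0\}$ are disjoint, since on each of them $c$ is the unique maximizer. Their masses $m_c$ therefore satisfy $m_c\le2/3$ and $\sum_cr(c)m_c\le2I$. If some $m_c$ vanishes, \eqref{eq:delete} is trivial. Otherwise, Cauchy--Schwarz gives
\[
\Var_P\psi_c\ge(m_c^{-1}-1)(P\psi_c)^2\ge(P\psi_c)^2/(3m_c).
\]
Every signed sum $f=\sum_c\pm\psi_c$ is 4-Lipschitz with $|f|\le r$, so $(f-Pf)/4\in\cL_{\|r\|_2}$. Choosing the signs $\sgn G_P(\psi_c)$ shows that $\sum_c\E|G_P(\psi_c)|\le4s_*$. Let $\theta=\min_cP\psi_c/r(c)$. Since $4\sqrt{3\pi/2}<9$,
\[
9s_*\ge\sum_c\frac{P\psi_c}{\sqrt{m_c}}\ge\theta\sum_c\frac{r(c)}{\sqrt{m_c}}\ge\theta\,\frac{R(T)^{3/2}}{\sqrt{2I}},
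\]
where the last step is Jensen's inequality with weights $r(c)/R(T)$. This proves \eqref{eq:delete}.

Now start from any $T$, and delete points according to \eqref{eq:delete} until $R\le R_*:=I/(2m)$. The final set $T'$ has $PF_{T'}\le mR_*/2=I/4$. If the successive values of $R$ are $R_1>\dots>R_l>R_*\ge R_{l+1}$, then
\[
\sum_{i\le l}(R_i-R_{i+1})R_i^{-3/2}\le\int_{R_*}^\infty u^{-3/2}du+R_l^{-1/2}\le3R_*^{-1/2}.
\]
Hence $PF_T\le I/4+54s_*\sqrt m$ for every $T$. As $T$ increases to a countable dense subset of $\{r>0\}$, the functions $F_T$ increase to a limit that is at least $r/2$. Thus $I/2\le I/4+54s_*\sqrt m$.
\end{proof}

\begin{lemma}[Stratification]\label{lem:strata}
For $0<m\le2/3$ and $\eta>0$, one can write $P$ as a finite mixture $\sum_im_iP^i$ of laws, with $m\le m_i<2m$ and
\[
\sum_im_i\iint\rho\,dP^idP^i\le8(Pr_m+\eta).
\]
\end{lemma}

\begin{proof}
Let $r=r_m+\eta$. Define centers recursively. As long as
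\[
V_i=\{x:\rho(x,c_j)>4r(x)\text{ for all }j<i\}
\]
is nonempty, choose $c_i\in V_i$ with $r(c_i)\le2\inf_{V_i}r$. For $j<i$ we have $c_i\in V_j$, so $\rho(c_i,c_j)>4r(c_i)\ge2\max\{r(c_i),r(c_j)\}$. The balls $B(c_i,r(c_i))$ are thus disjoint. Each has mass at least $m$, so the process stops. At that point, every $x$ is within $4r(x)$ of a center.

Assign each point to a nearest center, breaking ties by index. The cell of $c_i$ contains $B(c_i,r(c_i))$, so its mass $v$ is at least $m$. Represent the restriction of $P$ to this cell by $\lfloor v/m\rfloor$ equally weighted copies of its conditional law. The weights lie in $[m,2m)$, and the triangle inequality through the centers gives the stated bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:metric}}\label{app:metric}

The lower bound follows from the finite-dimensional CLT and Fatou's lemma. For the upper bound, assume $s(\infty)<\infty$. When $m=2/3$, the mixture in Lemma \ref{lem:strata} has a single component. Lemma \ref{lem:radius} then gives $D:=\iint\rho\,dPdP\lesssim s(\infty)$.

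\emph{Poissonization.} Let $\Pi_t$ be a Poisson process with intensity $tP$, whose points carry independent random signs. Set
\[
U_\delta(t):=\E\Big\|\sum_{x\in\Pi_t}\varepsilon_x\delta_x\Big\|_{\cL_\delta},\qquad u_\delta(t):=U_\delta(t)/\sqrt t.
\]
Since $|f(x)|\le\int\rho(x,y)dP(y)$ for $f\in\cL_\delta$, we have $U_\delta(t)\le tD$. View $\Pi_n$ as the union of $n$ independent copies of $\Pi_1$, and keep the first point of each nonempty copy. Symmetrization and Jensen's inequality give
\begin{equation}\label{eq:depois}
\E\|\GG_n\|_{\cL_\delta}\le\frac2{\sqrt n}\,\E\Big\|\sum_{i\le n}\varepsilon_i\delta_{X_i}\Big\|_{\cL_\delta}\le\frac{2}{1-e^{-1}}\,u_\delta(n).
\end{equation}

\emph{A recursion.} Let $t\ge1/12$, and apply Lemma \ref{lem:strata} with $m=1/(18t)$. Realize $\Pi_t$ as $\{Y_{ij}:j\le N_i\}$, where $Y_{ij}\sim P^i$, the $N_i$ are Poisson with means $\mu_i=tm_i\le1/9$, and all variables are independent. Then
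\[
U_\delta(t)\le\sum_{j\ge1}E_j,\qquad E_j:=\E\Big\|\sum_i\one_{\{N_i\ge j\}}\varepsilon_{ij}\delta_{Y_{ij}}\Big\|_{\cL_\delta}.
\]
By Jensen's inequality, adding independent symmetric terms cannot decrease an expected norm. In particular, $E_j$ does not decrease if the indicators are replaced by independent ones with larger means.

For $j=1$, replace all indicators by $1$. Since $|f(y)-P^if|\le\int\rho(y,\cdot)dP^i$,
\[
E_1\le\E\Big\|\sum_i\varepsilon_iP^i\Big\|_{\cL_\delta}+\sum_i\iint\rho\,dP^idP^i
\le\sqrt{\frac\pi{2m}}\;\E\Big\|\sum_ig_i\sqrt{m_i}\,P^i\Big\|_{\cL_\delta}+\frac{8(Pr_m+\eta)}m,
\]
where the $g_i$ are independent standard Gaussians and we used contraction. The last expectation is at most $s(\delta)$ by Sudakov--Fernique, because $\sum_im_i(P^ih)^2\le Ph^2=\E G_P(h)^2$ whenever $Ph=0$.

For $j\ge2$, we have
\[
\PP(N_i\ge j)\le\mu_i^j/j!\le\tfrac12\,9^{1-j}\mu_i\le1-\exp(-9^{1-j}\mu_i).
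\]
The right side is the probability that component $i$ contributes a point to $\Pi_{9^{1-j}t}$, when that process is built from the same mixture. So $E_j$ is at most the expected norm of the signed sum of the first points of the components in that process. Adding back its other points gives $E_j\le U_\delta(9^{1-j}t)$.

Combine these bounds, let $\eta\to0$, and apply Lemma \ref{lem:radius}. For a universal $C_0$ and all $t\ge1/12$,
\begin{equation}\label{eq:rec}
u_\delta(t)\le C_0\big[s(\delta)+s(\|r_{1/(18t)}\|_2)\big]+\sum_{j\ge1}3^{-j}u_\delta(9^{-j}t).
\end{equation}

\emph{The expectation bound.} The number $K_T=\sup_{0<t\le T}u_\infty(t)$ is at most $D\sqrt T$, so it is finite. As $\sum_{j\ge1}3^{-j}=1/2$, inequality \eqref{eq:rec} gives $K_T\le\max\{D,\,2C_0s(\infty)+K_T/2\}$. Hence $\sup_tu_\infty(t)\lesssim s(\infty)$, and \eqref{eq:depois} yields the upper bound.

\emph{The equivalences.} A Donsker class is pregaussian. If $\cL_\infty$ is pregaussian, then $s(\delta)\to0$ by sample continuity and dominated convergence. Suppose now that $s(\delta)\to0$. The class $\cL_\infty$ is bounded in $L^2(P)$, so it lies in a multiple of each $\cL_\delta$, $\delta>0$. Thus $s(\infty)<\infty$, and $\cL_\infty$ is totally bounded by Sudakov's inequality.

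As $m\downarrow0$, we have $r_m\downarrow0$ on the support of $P$, so $\|r_m\|_2\to0$. Since $u_\delta\le u_\infty$ is bounded, we may take upper limits termwise in \eqref{eq:rec}. This gives $\limsup_{t\to\infty}u_\delta(t)\le2C_0s(\delta)$. Finally, if $f,h\in\cL_\infty$ and $\|f-h\|_2\le2\delta$, then $(f-h)/2\in\cL_\delta$. Asymptotic equicontinuity now follows from \eqref{eq:depois}. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{lemma}[Smoothing versus rounding]\label{lem:round}
Let $\sigma>0$, $b(p)=\sum_z\sqrt{p_z}$, and $\cR=\{f_\sigma-f([\,\cdot\,]):f\in\Lip\}$.
\begin{enumerate}
\item[(a)] We have $b(p)\lesssim_{d,\sigma}1+\min\{S_\sigma(P),S_0(p)\}$.
\item[(b)] If $b(p)<\infty$, then $\cR$ is $P$-Donsker and $\E\|G_P\|_\cR\le\sup_n\E\|\GG_n\|_\cR\lesssim_{d,\sigma}b(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\psi(x)=(\frac12-\|x\|)_+$, and let $A$ be a finite set of sites with $p_z>0$. The function $f=\sum_{z\in A}\sgn(Z_P(\one_{Q_z}))\,\psi(\cdot-z)$ is 1-Lipschitz and bounded by $1/2$. Since $G_P$ vanishes on constants, \eqref{eq:sign} gives
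\[
S_\sigma(P)\ge\E Z_P(f_\sigma)-\tfrac12\E|Z_P(1)|\ge\sqrt{2/\pi}\,\Big(\inf_{Q_0}\psi_\sigma\Big)\sum_{z\in A}\sqrt{p_z}-\tfrac12 .
\]
The infimum is positive. The same computation for $p$ without smoothing bounds $S_0(p)$ from below, with $\psi(0)$ in place of the infimum.

(b) Let $f\in\Lip$. On $z+[-1,1]^d$, the function $f_\sigma-f(z)$ and its derivatives up to order $d+1$ are bounded by a constant depending only on $d$ and $\sigma$. Indeed, $|f_\sigma-f|\le\sigma\sqrt d$, and in the convolution one derivative can be put on $f$ and the others on the Gaussian density. Multiply by a translate of a fixed smooth cutoff that equals $1$ on $Q_0$ and is supported in $(-1,1)^d$, and expand in a Fourier series. Each $h\in\cR$ then takes the form
\[
h(x)=\sum_{z,\ell\in\Z^d}c_{z,\ell}(h)\,e^{i\pi\ell\cdot x}\one_{Q_z}(x),\qquad|c_{z,\ell}(h)|\lesssim_{d,\sigma}(1+\|\ell\|)^{-d-1}.
\]
Since $\E|\GG_n(e^{i\pi\ell\cdot x}\one_{Q_z})|\le\sqrt{p_z}$, summation gives the bound on $\E\|\GG_n\|_\cR$. It also shows that the terms outside a large finite set of indices contribute arbitrarily little, uniformly in $n$. The terms inside that set form a bounded linear image of a tight sequence of finite-dimensional vectors. Hence $\GG_n$ is asymptotically tight in $\ell^\infty(\cR)$, and $\cR$ is Donsker. Fatou's lemma gives the bound for $G_P$.
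\end{proof}

\emph{Part (iii).} The process $f\mapsto G_P(f([\,\cdot\,]))$ is a version of $G_p$. If either $S_\sigma(P)$ or $S_0(p)$ is finite, then both laws have finite second moments, and Lemma \ref{lem:round} gives
\[
|S_\sigma(P)-S_0(p)|\lesssim_{d,\sigma}b(p)\lesssim_{d,\sigma}1+\min\{S_\sigma(P),S_0(p)\}.
\]

\emph{Part (i) for $\sigma=0$.} The members of $\Lip$ and $\cL_\infty$ differ only by constants, so $S_0(P)=s(\infty)$. Let $(h_j)$ be an orthonormal basis of the mean-zero subspace of $L^2(P)$. The Bochner integrals $x_j=\int h_j(x)\delta_x\,dP(x)$ exist in the Lipschitz-free space, because $\|\delta_x\|_{\Lip}=\|x\|$. With $g_j=G_P(h_j)$, we have $G_P(f)=\sum_jg_jx_j(f)$.

By Jensen's inequality, the partial sums of $\sum_jg_jx_j$ have expected norm at most $S_0(P)$. By L\'evy's inequality, the supremum of their norms is integrable. Facts (F1) and (F2) show that the series converges a.s., and hence in mean. Bessel's inequality gives
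\[
s(\delta)\le\delta\sqrt N+\E\Big\|\sum_{j>N}g_jx_j\Big\|_{\Lip}\qquad\text{for every }N,
\]
so $s(\delta)\to0$. Theorem \ref{thm:metric} now gives the Donsker property and the expectation bound.

\emph{Part (i) for $\sigma>0$.} By (iii), $S_0(p)<\infty$. By the previous case, $\{f([\,\cdot\,]):f\in\Lip\}$ is $P$-Donsker. The sum of this class and $\cR$ contains $\cF_\sigma$, which is therefore Donsker. Moreover,
\[
\E\|\GG_n\|_{\cF_\sigma}\lesssim_{d,\sigma}S_0(p)+b(p)\lesssim_{d,\sigma}1+S_\sigma(P).
\]
Applying this with smoothing parameter $1$ to the law of $X_1/\sigma$ gives the bound stated in (i).

For every $\sigma\ge0$, convergence in distribution follows by the continuous mapping theorem. The functions in $\cF_\sigma$ are 1-Lipschitz, so the Efron--Stein inequality gives $\Var\|\GG_n\|_{\cF_\sigma}\le\frac12\E\|X_1-X_2\|^2$. The sequence is thus bounded in $L^2$, and its expectations converge.

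\emph{Part (ii).} Fix $t>0$. If $P\|x\|^2=\infty$, some coordinate function has infinite variance. It belongs to $\cF_\sigma$, so (F4) with $\lambda=t\sqrt n$ gives $\PP(\|\GG_n\|_{\cF_\sigma}\le t)\to0$. If $P\|x\|^2<\infty$, the multivariate CLT gives, for each finite $T\subset\cF_\sigma$,
\[
\limsup_n\PP(\|\GG_n\|_{\cF_\sigma}\le t)\le\PP(\|G_P\|_T\le t).
\]
The mean of $\|G_P\|_T$ can be made arbitrarily large, while $\Var G_P(f)\le P\|x\|^2$ for all $f\in\cF_\sigma$. By Gaussian concentration, the right side can be made arbitrarily small. \qed

\subsection{Proof of Corollary \ref{cor:boot}}

The class $\cF_\sigma$ is Donsker and has the square-integrable envelope $\|x\|+\sigma\sqrt d$. Under these two conditions, the bootstrap process converges weakly to $G_P$, conditionally on almost every data sequence \cite[Theorem 3.6.2]{VW}. The process $G_P$ is nonzero because $\cF_\sigma$ contains the coordinate functions. The norm of a nonzero tight centered Gaussian process has a continuous distribution function (see the proof of \cite[Lemma 3]{GGK}). P\'olya's theorem makes the convergence uniform in $t$. \qed

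\section{Proofs for Section \ref{sec:explicit}}

In this appendix, implied constants may depend on $d$.

\subsection{Preliminaries}

For a finitely supported measure $q$ on $\Z^d$, let $|q|$ be its total mass. Write $Z_q(f)=\sum_z\sqrt{q_z}\,g_zf(z)$ with independent standard Gaussians $g_z$, and put $\Gamma(q)=\E\|Z_q\|_{\Lip}$. By Sudakov--Fernique, $\Gamma$ is nondecreasing in $q$. Testing with $f(x)=\|x\|$ gives
\begin{equation}\label{eq:second}
(q\|x\|^2)^{1/2}\le\sqrt{\pi/2}\;\Gamma(q).
\end{equation}
For $k\ge0$, let $A_k=\{z\in\Z^d:2^k\le\|z\|<2^{k+1}\}$, and let $p^k$ be the restriction of $p$ to $A_k$.

\begin{lemma}[Additivity over shells]\label{lem:shell}
We have $S_0(p)\le\sum_k\Gamma(p^k)\le6\big(S_0(p)+p\|x\|\big)$. Consequently, $S_\sigma(P)<\infty$ if and only if $\sum_k\Gamma(p^k)<\infty$.
\end{lemma}

\begin{proof}
If $p\|x\|^2=\infty$, all three quantities are infinite, by \eqref{eq:second}. Otherwise, Sudakov--Fernique and the triangle inequality give $S_0(p)\le\E\|Z_p\|_{\Lip}\le\sum_k\Gamma(p^k)$.

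Conversely, take finitely many indices $k$ of the same parity, and functions $f_k\in\Lip$. Define $f=f_k$ on $A_k$ and $f(0)=0$. If $x,y$ lie in different such shells and $\|x\|<\|y\|$, then $\|y\|\ge2\|x\|$, so $|f(x)-f(y)|\le\|x\|+\|y\|\le3\|x-y\|$. Hence $f$ extends to a 3-Lipschitz function on $\R^d$. Optimizing each $f_k$ separately, we find that the sum of $\Gamma(p^k)$ over these indices is at most $3\E\|Z_p\|_{\Lip}\le3(S_0(p)+p\|x\|)$. Add the two parities. The last assertion follows from Theorem \ref{thm:main}(iii).
\end{proof}

From now on, $q$ is supported on a single shell $A_k$. Let $K=k+2$, and let $\Lambda=\{-2^{k+1},\dots,2^{k+1}-1\}^d\supset A_k$. For $0\le j\le K$, let $\cD_j$ be the partition of $\Lambda$ into lattice cubes with $2^j$ points per side.

\begin{lemma}[One scale]\label{lem:scale}
For $0\le j\le K$, we have $2^j\sum_{Q\in\cD_j}\sqrt{q(Q)}\lesssim\Gamma(q)$.
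\end{lemma}

\begin{proof}
Let $f=\sum_Q\sgn(Z_q(\one_Q))\,(2^j-\operatorname{dist}(\cdot,Q))_+$, the sum being over $Q\in\cD_j$ with $q(Q)>0$. The supports of the summands have bounded overlap, so $f$ has Lipschitz constant $\lesssim1$ and $|f(0)|\lesssim2^k$. By \eqref{eq:sign},
\[
\sqrt{2/\pi}\;2^j\sum_Q\sqrt{q(Q)}=\E Z_q(f-f(0))+\E[f(0)Z_q(1)]\lesssim\Gamma(q)+2^k\sqrt{|q|}.
\]
The last term is $\lesssim\Gamma(q)$ by \eqref{eq:second}.
\end{proof}

\begin{lemma}[Size of a shell]\label{lem:size}
Let $a_k=2^k\omega_d(2^{k+1})$. Then $\Gamma(q)\lesssim a_k\sqrt{|q|}$. The reverse inequality holds if $d=1$ or if $q$ is uniform on $A_k$.
\end{lemma}

\begin{proof}
Let $L=2^K$. Restrict $f\in\Lip$ to $\Lambda$, and extend it by reflection to the torus $(\Z/2L\Z)^d$. Neighboring values differ by at most $1$, and $|f|\lesssim L$. Write $f(z)=\sum_\ell c_\ell e^{i\pi\ell\cdot z/L}$, with $\ell\in\Z^d\cap(-L,L]^d$. Apply Parseval's identity to $f$ and to its coordinate differences. Since $|e^{i\pi u/L}-1|\ge2|u|/L$ for $|u|\le L$, we get $\sum_\ell(1+\|\ell\|^2)|c_\ell|^2\lesssim L^2$. Each character $\chi$ has $\E|Z_q(\chi)|^2=|q|$, so Cauchy--Schwarz gives
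\[
\Gamma(q)\lesssim L\sqrt{|q|}\,\Big(\sum_\ell\frac1{1+\|\ell\|^2}\Big)^{1/2}\lesssim a_k\sqrt{|q|}.
\]

For the reverse inequality, \eqref{eq:second} suffices when $d=1$ or $k$ is bounded. When $d\ge3$, use Lemma \ref{lem:scale} with $j=0$ and $\#A_k\asymp2^{kd}$. Finally, let $d=2$ and let $k$ be large. The shell contains a lattice square with $N=2^{k-1}$ points per side. The uniform law $\nu$ on this square satisfies $q\gtrsim|q|\nu$, and it is the rounding of the uniform law on a square of side $N$. Rounding moves points by at most $1/\sqrt2$. With $n=N^2$, fact (F3) therefore gives $\E\wass(\nu_n,\nu)\ge c\sqrt{\log n}-\sqrt2\gtrsim\sqrt k$. By Theorem \ref{thm:metric}, $\Gamma(\nu)\ge S_0(\nu)\gtrsim N\sqrt k\gtrsim a_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}}\label{app:tail}

We have $2a_k\le a_{k+1}\lesssim a_k$. For nonincreasing $H$, the integral $\int_2^\infty\omega_d\sqrt H\,dt$ thus converges if and only if $\sum_{k\ge1}a_k\sqrt{H(2^k)}$ does, and a fixed shift of the index in $H$ does not affect convergence. Also, for any $b_k\ge0$,
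\begin{equation}\label{eq:hardy}
\sum_ka_k\Big(\sum_{l\ge k}b_l\Big)^{1/2}\le\sum_l\sqrt{b_l}\sum_{k\le l}a_k\le2\sum_la_l\sqrt{b_l}.
\end{equation}

(i) By scaling, take $\sigma=1$. Once $2^k>\sqrt d$, we have $|p^k|\le P(\|x\|>2^{k-1})$. Theorem \ref{thm:main}(iii) and Lemmas \ref{lem:shell} and \ref{lem:size} give
\[
S_1(P)\lesssim1+\sum_ka_k\sqrt{|p^k|}\lesssim1+\int_2^\infty\omega_d(t)P(\|x\|>t)^{1/2}dt.
\]

(ii) Replace $H(t)$ by $\min\{H(t),t^{-2}\}$. The series still diverges: either only finitely many terms change, or infinitely many equal $a_k2^{-k}\gtrsim1$. Let $P$ spread mass $b_k=H(2^{k+1})-H(2^{k+2})$ uniformly on $A_k$ for each $k\ge0$, with the remaining mass at the origin. For $2\le2^k\le t<2^{k+1}$, we have $P(\|x\|>t)\le H(2^{k+1})\le H(t)$. In particular, $P\in\mathcal P_1(\R^d)$. By \eqref{eq:hardy}, $\sum_ka_k\sqrt{b_k}=\infty$, so Lemmas \ref{lem:shell} and \ref{lem:size} give $S_\sigma(P)=\infty$.

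(iii) Assume $S_\sigma(P)<\infty$, so that $\sum_k\Gamma(p^k)<\infty$. If $d=1$, combine Lemma \ref{lem:size} with \eqref{eq:hardy} for $b_k=|p^k|$. Otherwise, let the density be comparable to $\theta(\|x\|)$ with $\theta$ nonincreasing, and allow constants to depend on $P$. For large $k$, we have $p_z\gtrsim\theta(2^{k+2})$ on $A_k$, while
\[
b_k:=P(2^{k+2}<\|x\|\le2^{k+3})\lesssim2^{kd}\theta(2^{k+2}).
\]
Monotonicity of $\Gamma$ and Lemma \ref{lem:size} give $\Gamma(p^k)\gtrsim a_k\sqrt{b_k}$. Now \eqref{eq:hardy} implies \eqref{eq:tail}. \qed

\subsection{Proof of Theorem \ref{thm:flow}}\label{app:flow}

\begin{lemma}[Flows on a shell]\label{lem:flow}
If $q$ is supported on $A_k$, then $J(q)\lesssim\sqrt{\log K}\;\Gamma(q)$, where $K=k+2$.
\end{lemma}

\begin{proof}
\emph{Duality.} Let $T$ be the support of $q$. Consider the maps $\Phi=(\phi_z)_{z\in T}:\Lambda\to\R^T$ with $\Phi(0)=0$, normed by $\max_e\|\nabla_e\Phi\|$ over the edges of $\Lambda$. Let $J_*$ be the norm of the functional $\Phi\mapsto\sum_z\sqrt{q_z}\,\phi_z(z)$. By the Hahn--Banach theorem, this functional equals $\sum_eV(e)\cdot\nabla_e\Phi$ for some vectors $V(e)\in\R^T$ with $\sum_e\|V(e)\|=J_*$. Then $v_z=V_z/\sqrt{q_z}$ is a unit flow to $z$, so $J(q)\le J_*$.

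Choose $\Phi$ of norm $1$ attaining $J_*$, and put $h=\sum_zg_z\phi_z$, with the same Gaussians as in $Z_q$. Then
\[
h(0)=0,\qquad\E Z_q(h)=J_*,\qquad\E|h(x)-h(y)|^2\le d\,\|x-y\|^2.
\]

\emph{Lipschitz truncation.} Fix $x\in\Lambda$ and $R\ge1$. By Dudley's bound, the maximum of $|h(y)-h(x)|/R$ over $y\in\Lambda$ with $\|y-x\|\le R$ has mean $\lesssim1$. Its deviations from the mean are sub-Gaussian with variance parameter $d$. Call $x$ \emph{good} if $|h(y)-h(x)|\le\lambda\|y-x\|$ for all $y\in\Lambda$. Take $\lambda=C_d\sqrt{\log K}$ with $C_d$ large. A union bound over $O(K)$ dyadic radii shows that each $x$ is good with probability at least $1-K^{-4}$.

Let $\tilde h(x)=\min_{y\text{ good}}\{h(y)+\lambda\|x-y\|\}$, with $\tilde h=0$ if no point is good. This function is $\lambda$-Lipschitz, and $u=h-\tilde h$ vanishes at good points. Since $h=(\tilde h-\tilde h(0))+(u-u(0))$,
\begin{equation}\label{eq:trunc}
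J_*\le\lambda\Gamma(q)+\E|Z_q(u-u(0))|.
\end{equation}

\emph{The remainder.} Fix a point $y_Q$ in each dyadic cube $Q$, with $y_\Lambda=0$. For $Q\in\cD_j$, $j<K$, with parent $Q'$, let $\Delta_Q=u(y_Q)-u(y_{Q'})$. Telescoping gives
\[
Z_q(u-u(0))=\sum_{j<K}\sum_{Q\in\cD_j}\Delta_QZ_q(\one_Q).
\]
Here $(\E\Delta_Q^4)^{1/4}\lesssim\lambda2^j$ and $\PP(\Delta_Q\ne0)\le2K^{-4}$. H\"older's inequality with exponents $4,4,2$, followed by Lemma \ref{lem:scale}, yields
\[
\E|Z_q(u-u(0))|\lesssim\lambda K^{-2}\sum_{j<K}2^j\sum_{Q\in\cD_j}\sqrt{q(Q)}\lesssim\lambda K^{-1}\Gamma(q).
\]
Substituting into \eqref{eq:trunc} proves the lemma.
\end{proof}

Suppose $J(p)<\infty$, and let $\mu$ be the restriction of $p$ to a finite set. For any family of unit flows,
\[
\Gamma(\mu)\le\sum_e\E\Big|\sum_z\sqrt{\mu_z}\,g_zv_z(e)\Big|\le\sum_e\Big(\sum_zp_zv_z(e)^2\Big)^{1/2}.
\]
Thus $\Gamma(\mu)\le J(p)$. Letting the finite set grow, we get $p\|x\|^2<\infty$ from \eqref{eq:second}, and then $S_0(p)\le\E\|Z_p\|_{\Lip}\le J(p)$. Theorem \ref{thm:main}(iii) gives $S_\sigma(P)<\infty$.

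For the second implication, choose the flows separately on each shell. Since $\log\log(16+\|z\|)\gtrsim\log(k+2)$ on $A_k$, Lemma \ref{lem:flow} gives
\[
J(p^\flat)\lesssim\sum_k\frac{J(p^k)}{\sqrt{\log(k+2)}}\lesssim\sum_k\Gamma(p^k).
\]
By Lemma \ref{lem:shell}, this is finite when $S_\sigma(P)<\infty$. \qed

\end{document}
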